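# A short proof of Ontaneda's estimate for the Farrell–Jones warping deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ontaneda proved that if $g_t$ is a bounded, $\epsilon$-slow family of metrics, then $\sinh^2 t\,g_t+dt^2$ is $C^2$-close to a hyperbolic metric in suitable charts, with error $O(e^{-t}+\epsilon)$. We give a one-page proof from the definitions, for charts of any height and with a smaller explicit constant. A short addition improves the error to $O(e^{-2t}+\epsilon)$, which is optimal.

## 1. Definitions, known results, and what is new

### Definitions

We follow [O1]. Let $M$ be a closed $n$-manifold and $I\subset(0,\infty)$ an interval. Let $\{g_t\}_{t\in I}$ be a smooth family of Riemannian metrics on $M$, and put
$$h=\sinh^2 t\;g_t+dt^2\qquad\text{on } M\times I .$$

As in [O1, §3], fix a finite atlas in which every point of $M$ is the center of a coordinate ball of radius $1$. For $c>1$, the family is **$c$-bounded** if, in these charts, $\det g_t>1/c$ and the coefficients of each $g_t$ and their partial derivatives of order at most $2$ have absolute value less than $c$.

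Write $|\cdot|_t$ and $\nabla$ for the norm and the Levi-Civita connection of $g_t$. The family is **$\epsilon$-slow** if, for all $t$, all tangent vectors $v$ and all vector fields $u$,
$$|\partial_t^k g_t(u,u)|\le\epsilon\,|u|_t^2\qquad(k=1,2),\tag{S1}$$
$$|\partial_t\,v(g_t(u,u))|\le\epsilon\,\big(|u|_t^2\,|v|_t+|u|_t\,|\nabla_vu|_t\big).\tag{S2}$$

Let $\mathbb B\subset\mathbb R^n$ be the open unit ball. For $\ell\ge1$, the model space is $\mathbb B\times(-\ell,\ell)$ with the hyperbolic metric $\sigma=e^{2s}|dx|^2+ds^2$. A **radial chart centered at $(p,t_0)$** is a map from the model space to $M\times I$ of the form
$$\phi(x,s)=(\phi_1(x),\,t_0+s),$$
where $\phi_1:\mathbb B\to M$ is a smooth embedding with $\phi_1(0)=p$.

The norm $|\cdot|_{C^2}$ of a tensor on the model space is the supremum of the absolute values of its coefficients and their partial derivatives of order at most $2$. The metric $h$ is **radially $\eta$-close to hyperbolic** on a set if each point of the set is the center of a radial chart with $|\phi^*h-\sigma|_{C^2}<\eta$. Here $\ell=1$ unless stated otherwise. In general, $\ell-1$ is called the *excess* of the charts.

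### Known results

Farrell and Jones [FJ] showed that $h$ has curvature close to $-1$ when $g_t$ interpolates slowly between the round metric and another metric on a sphere, far from $t=0$. Ontaneda proved the following quantitative statement, an ingredient of his Riemannian hyperbolization [O3].

> **Ontaneda's theorem** [O1, Main Theorem]. Let $I=(a,b)$. If $\{g_t\}$ is $c$-bounded and $\epsilon$-slow, then $h$ is radially $\eta$-close to hyperbolic on $M\times(a+1,b-1)$ whenever $\eta\ge C_1(e^{-a}+\epsilon)$, where $C_1=C_1(c,n)$.

The version with arbitrary excess is [O1, Corollary 3.3]. Its constant is explicit, and is at least $540\,\ell e^{2\ell}(6^nc)^{3n+4}$.

Ontaneda's proof is the only one I know. It has three stages.

1. Lemmas 3.4 and 3.5 put the hypotheses in coordinates, using cofactor bounds, estimates of Christoffel symbols, and two polarizations.
2. Theorem 3.2 treats the auxiliary metric $e^{2t}g_t+dt^2$. Its chart has a correction term for small $t$, handled in two cases, and each type of derivative of the error is estimated separately.
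3. Corollary 3.3 passes to $\sinh$ by verifying boundedness and all the slowness conditions for the new family $e^{-2t}\sinh^2t\;g_t$.

### What is new

The main contribution is a short proof of the following statement.

**Theorem 1.** *Let $\{g_t\}$ be $c$-bounded and $\epsilon$-slow. Let $p\in M$, $\ell\ge1$ and $(t_0-\ell,t_0+\ell)\subset I$. Then there is a radial chart $\phi$ centered at $(p,t_0)$ with*
$$|\phi^*h-\sigma|_{C^2}<250\,\ell e^{2\ell}(nc)^{3n}\,(e^{-t_0}+\epsilon).$$

Taking $\ell=1$ and $t_0\in(a+1,b-1)$ gives Ontaneda's theorem with $C_1=2000\,(nc)^{3n}$. General $\ell$ gives [O1, Corollary 3.3] with a smaller constant. We do not assume that $\epsilon$ is small or that $t_0$ is large.

The idea of using a rescaled linear chart is Ontaneda's. Similar charts are standard in asymptotically hyperbolic geometry [L, Chapter 2]. The simplification comes from three changes.

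* **The warping function is never absorbed into the family.** The pulled-back metric is a scalar function times a matrix function, and these are estimated independently. This removes the auxiliary metric and the whole third stage. (Ontaneda compares $\sinh$ with $\exp$ on the model space in a similar way in [O2, §2], for a different theorem.)
* **One scale works for all $t_0$.** We rescale by $\sqrt{K+e^{2t_0}/4}$ for a constant $K$. The chart then always fits, and the single identity (4) below accounts both for small $t_0$ and for the difference between $\sinh$ and $\exp$. One product inequality then bounds all derivatives of the error.
* **Matrices are measured in the operator norm.** Slowness is a condition on quadratic forms, so it bounds these norms directly. No polarization or cofactor estimate is needed.

Section 2 is the complete proof of Theorem 1. Section 3, which that proof does not need, shows that the same method gives the optimal rate.

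## 2. Proof of Theorem 1

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\mathbf 1$ for the identity matrix. For a symmetric matrix $S$ we write $S(u,v)=u^TSv$, so that $|S|=\max_{|u|=1}|S(u,u)|$.

For a scalar or matrix function $F$ on the model space, put $\|F\|=\max_{|\alpha|\le2}\sup|\partial^\alpha F|$. Then $|F|_{C^2}\le\|F\|$, and Leibniz's rule gives $\|fF\|\le4\|f\|\,\|F\|$ for scalar $f$.

**Step 1: the hypotheses in coordinates.** Let $\psi:\mathbb B\to M$ be a coordinate ball of the atlas, translated so that $\psi(0)=p$. Let $G(y,t)$ be the matrix of $\psi^*g_t$ at $y$, and set $K=(nc)^n$. Let $u,v$ denote constant vector fields on $\mathbb B$ of Euclidean length $1$.

The eigenvalues of $G$ are positive, with sum less than $nc$ and product greater than $1/c$. Hence they lie in $[1/K,K]$. The entries of $\partial_vG$ and $\partial_u\partial_vG$ have absolute value at most $nc$, and $n^2c\le K$. Thus
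$$|G|,\ |G^{-1}|,\ |\partial_vG|,\ |\partial_u\partial_vG|\ \le\ K.\tag{1}$$

For any constant vector field $z$, Koszul's formula gives
$$2g_t(\nabla_vu,z)=\partial_vG(u,z)+\partial_uG(v,z)-\partial_zG(u,v)\le3K|z|\le3K^{3/2}|z|_t .$$
So $|\nabla_vu|_t\le\frac32K^{3/2}$. Since $|u|_t,|v|_t\le K^{1/2}$, conditions (S1) and (S2) give
$$|\partial_tG|,\ |\partial_t^2G|,\ |\partial_t\partial_vG|\ \le\ 3K^2\epsilon.\tag{2}$$

**Step 2: the chart.** Put
$$A=G(0,t_0)^{-1/2},\qquad R=\sqrt{K+e^{2t_0}/4},\qquad r=\sqrt K/R .$$
By (1), $|A|\le\sqrt K$, so $|A/R|\le r<1$. Therefore
$$\phi(x,s)=\big(\psi(Ax/R),\ t_0+s\big)$$
is a radial chart centered at $(p,t_0)$. We have $\phi^*h=wF+ds^2$, where
$$w(s)=\frac{\sinh^2(t_0+s)}{R^2},\qquad F(x,s)=A\,G(Ax/R,\ t_0+s)\,A .$$

**Step 3: $F$ is close to $\mathbf 1$.** Differentiating $G(Ax/R,t_0+s)$ in a unit $x$-direction differentiates $G$ along a vector of length at most $r$. The two outer factors $A$ multiply norms by at most $K$. So, by (1) and (2), all first and second derivatives of $F$, taken in $s$ and in unit $x$-directions, have norm at most
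$$\delta:=K^2r+3K^3\epsilon .$$
Also $F(0,0)=\mathbf 1$. Integrating along the path $(0,0)\to(x,0)\to(x,s)$, whose length is less than $2\ell$, gives $|F-\mathbf 1|\le2\ell\delta$. Hence
$$\|F-\mathbf 1\|\le2\ell\delta.\tag{3}$$

**Step 4: $w$ is close to $e^{2s}$.** Expanding $\sinh^2$ and using $4R^2=4K+e^{2t_0}$ gives
$$w-e^{2s}=\frac{e^{-2(t_0+s)}-2-4Ke^{2s}}{4R^2}.\tag{4}$$
Since $t_0+s>0$ and $\|e^{2s}\|=4e^{2\ell}$, the numerator has norm at most $4+16Ke^{2\ell}\le20Ke^{2\ell}$. Therefore
$$\|w-e^{2s}\|\le5e^{2\ell}r^2,\qquad\text{and so}\qquad\|w\|\le9e^{2\ell}.\tag{5}$$

**Conclusion.** The $ds^2$ terms of $\phi^*h$ and $\sigma$ cancel, leaving $w(F-\mathbf 1)+(w-e^{2s})\mathbf 1$. Thus
$$|\phi^*h-\sigma|_{C^2}\le4\|w\|\,\|F-\mathbf 1\|+\|w-e^{2s}\|.\tag{6}$$
By (3), (5) and $r^2\le\delta$, the right side is at most $77\,\ell e^{2\ell}\delta$. Finally, $r\le2\sqrt K\,e^{-t_0}$ gives $\delta\le3K^3(e^{-t_0}+\epsilon)$. As $3\cdot77<250$, the theorem follows. $\qquad\blacksquare$

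**Remark 1.** The same proof, with the same constant, applies to $e^{2t}g_t+dt^2$ and so gives [O1, Theorem 3.2]. Take $R^2=K+e^{2t_0}$. Then (4) becomes $w-e^{2s}=-r^2e^{2s}$.

**Remark 2.** After Step 1, only (1) and (2) are used. Consider the Farrell–Jones interpolation $g_t=(1-\rho(t))\gamma_0+\rho(t)\gamma_1$ between two $c$-bounded metrics, where $0\le\rho\le1$ and $|\rho'|,|\rho''|\le\epsilon$. Here (1) follows by convexity from the same bounds for $\gamma_0$ and $\gamma_1$, and (2) follows by differentiating. So the estimate of Theorem 1 holds for this family with no need to check (S1) and (S2).

## 3. The optimal rate

The only terms of order $e^{-t_0}$ above come from the first $x$-derivatives of $F$. The classical quadratic change of coordinates that makes the Christoffel symbols vanish at a point removes them.

**Theorem 2.** *Under the hypotheses of Theorem 1, there is a radial chart $\phi$ centered at $(p,t_0)$ with*
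$$|\phi^*h-\sigma|_{C^2}<C(c,n,\ell)\,(e^{-2t_0}+\epsilon).$$
*In particular, Ontaneda's theorem holds with $e^{-2a}$ in place of $e^{-a}$.*

*Proof.* Implied constants depend only on $c,n,\ell$. For constant vector fields $u,v$, let $\Gamma(v,u)$ be the value of $\nabla_vu$ at $(0,t_0)$. The map $\Gamma$ is symmetric and bilinear, and Step 1 gives $|\Gamma(v,u)|\le\frac32K^2|u||v|$. Define
$$q(z)=z-\tfrac12\Gamma(z,z)\qquad\text{on } U=\{|z|<1/(3K^2)\}.$$
On this ball $|Dq-\mathbf 1|\le\frac12$. Hence $Dq$ is invertible and $\frac12|z-z'|\le|q(z)-q(z')|\le\frac32|z-z'|$, so $q$ embeds $U$ in $\mathbb B$.

In the chart $\psi\circ q$, the metric $g_t$ has matrix
$$\widetilde G(z,t)=Dq(z)^T\,G(q(z),t)\,Dq(z).$$
The map $q$ is quadratic, has bounded coefficients, and does not depend on $t$. So, by (1) and (2), the first and second derivatives of $\widetilde G$ are $O(1)$ if they involve only $z$, and $O(\epsilon)$ if they involve $t$. At $(0,t_0)$ we have $\widetilde G=G$ and, since $\nabla$ is a metric connection,
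$$\partial_v\widetilde G(u,u)=\partial_vG(u,u)-2G(\Gamma(v,u),u)=0 .$$

Now repeat Step 2 with $\psi\circ q$ and $\widetilde G$ in place of $\psi$ and $G$, and with $R^2=9K^5+e^{2t_0}/4$. This choice ensures $Ax/R\in U$ for all $x\in\mathbb B$.

At $(0,0)$ we have $F=\mathbf 1$, $\partial_xF=0$ and $\partial_sF=O(\epsilon)$. All second derivatives of $F$ are $O(R^{-2}+\epsilon)$ everywhere. Integrating twice gives $\|F-\mathbf 1\|=O(R^{-2}+\epsilon)$. Step 4, with $9K^5$ in place of $K$, gives $\|w-e^{2s}\|=O(R^{-2})$ and $\|w\|=O(1)$. Since $R^{-2}\le4e^{-2t_0}$, inequality (6) finishes the proof. $\qquad\blacksquare$

Neither term in Theorem 2 can be improved.

**Proposition 3.** *For every $M$ there is a $c$ with the following property. For all $t_0\ge1$ and $0\le\epsilon\le1$, there is a $c$-bounded, $\epsilon$-slow family on $I=(0,\infty)$ such that every radial chart centered at a point $(p,t_0)$ satisfies*
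$$|\phi^*h-\sigma|_{C^2}\ge\tfrac1{10}(e^{-2t_0}+\epsilon).$$

*Proof.* Fix a metric $g$ on $M$, and let $g_t=\lambda(t)g$ with $\lambda(t)=\exp\big(\frac\epsilon2\sin(t-t_0)\big)$. Since $e^{-1/2}\le\lambda\le e^{1/2}$, the family is $c$-bounded with $c$ independent of $t_0$ and $\epsilon$. We have $|\lambda'|\le\frac\epsilon2\lambda$ and $|\lambda''|\le\epsilon\lambda$, which gives (S1). The identity
$$\partial_t\,v(g_t(u,u))=2\,(\lambda'/\lambda)\,g_t(\nabla_vu,u)$$
gives (S2).

Let $E=|\phi^*h-\sigma|_{C^2}$, and let $m(s)$ be the $(1,1)$ coefficient of $\phi^*h$ at $(0,s)$. Since $\phi$ is radial, $m(s)$ is a constant multiple of $\lambda(t_0+s)\sinh^2(t_0+s)$. So $m'(0)=\kappa\,m(0)$, where $\kappa=2\coth t_0+\epsilon/2<4$. Both $|m(0)-1|$ and $|m'(0)-2|$ are at most $E$. Therefore
$$4e^{-2t_0}+\frac\epsilon2\ \le\ \kappa-2\ =\ (m'(0)-2)-\kappa\,(m(0)-1)\ \le\ 5E.\qquad\blacksquare$$
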